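\documentclass[10pt]{article}
\usepackage[letterpaper,margin=0.85in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algpseudocode}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\AD}{\textnormal{\textsc{AdaptiveSlots}}}
\newcommand{\Lanes}{\textnormal{\textsc{Lanes}}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\CR}{\operatorname{CR}}
\newcommand{\tp}{\operatorname{top}}

\title{An Optimal 2-Competitive Algorithm for Online Square Packing with Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
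\maketitle

\begin{abstract}
We study online packing of squares into a strip of width one under the Tetris and gravity constraints: each square travels from above to its position without collisions or upward moves, and must end up supported from below. The best known asymptotic competitive ratio is $2.37332$, due to Rasmussen [arXiv, 2026], and the best known lower bound is $3/2$. We close this gap. Our algorithm, \AD, maintains a hierarchy of slots whose boundaries move in response to the input. On every sequence $\sigma$ of total area $A(\sigma)$ it satisfies
\[
\AD(\sigma)\le 2A(\sigma)+\tfrac29\le 2\OPT(\sigma)+\tfrac29,
\]
where $\OPT(\sigma)$ is the optimal height when the squares may be packed in any order. We also show that no algorithm, deterministic or randomized, has asymptotic ratio below $2$. For rectangles of aspect ratio at most $\kappa$ we obtain the ratio $\kappa/2+O(\sqrt{\kappa\log\kappa})$, which matches the known lower bound $\kappa/2$ in its leading term.
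\end{abstract}

\section{Introduction}

An online strip packing algorithm receives items one by one and must fix the position of each before it sees the next, with the aim of keeping the packing low. Under the Tetris and gravity constraints it must also bring each item to its position. The item starts above the packing, may neither cross earlier items nor move upwards, and has to stop on top of another item or on the bottom of the strip. A single wide item can therefore seal off all the free space below it.

Fekete, Kamphans, and Schweer~\cite{FKS} introduced this problem for squares. They proved asymptotic competitive ratios of $3.5$ for \textsc{BottomLeft} and $34/13\approx2.6154$ for \textsc{SlotAlgorithm}, which is based on a dyadic hierarchy of vertical slots, and they gave a lower bound of $3/2$ for deterministic algorithms. Rasmussen~\cite{Ras} recently lowered the upper bound to $2.373318\ldots$ with \textsc{AsymmetricSlots}, which divides every slot in a fixed unequal proportion. We know of no later improvement on either side. Our main result is that the optimal ratio is exactly $2$.

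\paragraph{Our approach.}
We keep the nested slots of~\cite{FKS}. From~\cite{Ras} we take three further ideas: splitting a slot unequally, routing a square by local comparisons between sibling slots, and proving for every slot of width $w$ an area inequality with an additive term proportional to $w^2$. The analysis in~\cite{Ras} gives the ratio $1/q$ when the narrow child has relative width $q$, and it needs $q$ to be bounded away from $1/2$. To reach $2$, \AD{} makes three changes.

First, a slot is split anew whenever a square stops in it. A square slightly wider than half of the slot receives a child of exactly its own width, so the space beside it remains in use. Second, routing compares \emph{budgets} instead of heights. The budget of a slot grows by twice the area sent to it, divided by its width, so the savings made on one square remain available for later ones. Third, a square chooses between the two walls of its slot. We show that at most one square comes close to the height permitted in a slot, and that this square stands against a wall. A later square can usually avoid it by using the other wall. Together these give
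\[
\AD(\sigma)\le 2A(\sigma)+\tfrac29 ,
\]
where $A(\sigma)$ is the total area of the input. The algorithm only ever drops squares vertically.

The matching lower bound is short. Two consecutive items whose widths sum to more than $1$ cannot exchange their vertical order, a fact used for rectangles in~\cite[Proposition~8]{Ras}. We apply it to squares with sides close to $1/2$, chosen so that consecutive squares never fit side by side although almost all squares can be paired offline. As in~\cite{Ras}, the offline optimum may reorder the input. The lower bound uses this freedom, while the upper bound does not.

For rectangles of aspect ratio at most $\kappa$, Rasmussen proved a lower bound of $\kappa/2$ and an upper bound of $(1.088\ldots+o(1))\kappa$, and left open whether the constants can be improved. With a separate and simpler budget scheme we show that the optimal ratio is $(1/2+o(1))\kappa$.

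\paragraph{Related work.}
Without constraints on the motion of the items, online strip packing is usually approached through shelves and online bin packing~\cite{BS,CW,HIYZ}. These methods keep partly filled regions open far below the top of the packing, where they need not be reachable in our model. Azar and Epstein~\cite{AE} introduced the Tetris constraint, without gravity. They gave a $4$-competitive algorithm for rectangles that may be rotated, and showed that no constant ratio is possible without rotations. Coffman, Downey, and Winkler~\cite{CDW} studied the Tetris constraint for random rectangles. For squares with gravity, a construction of Hougardy and Zondervan~\cite{HZ} shows that the ratio of \textsc{BottomLeft} can be as large as $10/3-\varepsilon$.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model and notation, and Section~\ref{sec:algorithm} describes \AD. Section~\ref{sec:analysis} proves an invariant for every slot, deduces the upper bound, and gives the matching lower bound. Section~\ref{sec:rectangles} treats rectangles.

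\section{Preliminaries}\label{sec:prelim}

We use the model of~\cite{Ras}. The strip is $[0,1]\times[0,\infty)$, and the input is a sequence $\sigma=(Q_1,\ldots,Q_n)$ of axis-parallel squares with sides $a_i\in(0,1]$. Each square is placed for good before the next one is revealed. The \emph{Tetris constraint} requires that it reach its position by a continuous translation within the strip, starting above all earlier squares and never overlapping their interiors. The \emph{gravity constraint} requires that it never move upwards, and that its final bottom side share a segment of positive length with the bottom of the strip or the top of an earlier square. We write $\tp(Q)$ for the vertical coordinate of the top side of a placed square $Q$. The height of a packing is the largest such coordinate.

Let $\OPT(\sigma)$ be the least height of an offline packing, which may place the squares in any order, and let $A(\sigma)=\sum_i a_i^2$. Clearly
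\begin{equation}\label{eq:area}
A(\sigma)\le\OPT(\sigma).
\end{equation}
The height produced by an algorithm $\mathcal A$ is denoted by $\mathcal A(\sigma)$; for a randomized algorithm we take the expectation. The \emph{asymptotic competitive ratio} $\CR(\mathcal A)$ is the infimum of the numbers $\rho$ for which $\mathcal A(\sigma)-\rho\OPT(\sigma)$ is bounded above over all inputs.

\section{The \AD{} Algorithm}\label{sec:algorithm}

\paragraph{Slot hierarchy.}
A \emph{slot} $T$ is a vertical substrip. Its width is $w(T)$, and its two vertical sides are its \emph{walls}. At any time the slots form an infinite binary tree whose root $T_0$ is the whole strip. A vertical line divides each slot $T$ into two children of widths $p(T)w(T)$ and $q(T)w(T)$, where
\[
\tfrac12\le p(T)\le\tfrac23,\qquad q(T)=1-p(T).
\]
The wider child may lie on either side. The \emph{outer wall} of a child is the wall it shares with its parent, and the other one is its \emph{inner wall}. For the root, we declare the left wall to be the outer one.

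A square \emph{meets} $T$ if their interiors intersect. It \emph{stands against} a wall of $T$ if it is contained in $T$ and has a side on that wall.

\paragraph{Budgets and ceilings.}
Every slot has a \emph{budget} $u(T)$, from which we derive its \emph{ceiling}
\begin{equation}\label{eq:ceiling}
z(T):=u(T)-\bigl(p(T)^2-\tfrac14\bigr)w(T)\le u(T).
\end{equation}
We will show that no square meeting $T$ reaches above $z(T)$. The difference $u(T)-z(T)$ is a reserve that an unequally split slot keeps in order to return to an equal split later.

To make a slot \emph{fresh with floor $f$} means to give it a new subtree in which every slot $P$, including the slot itself, has
\[
p(P)=\tfrac12,\qquad u(P)=f+\tfrac29w(P).
\]
Initially the root is fresh with floor $0$.

\paragraph{Routing rule.}
An arriving square $Q$ of side $a$ starts at the root. As long as it fits both children of the current slot, it moves to the child with the smaller budget, going left on a tie. Widths shrink by a factor of at most $2/3$ in each step, so $Q$ stops at some slot $T$, its \emph{target}, and
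\[
q(T)w(T)<a\le w(T).
\]
The slots from the root to $T$, inclusive, form the \emph{path} of $Q$. Put $w=w(T)$ and $z=z(T)$.

The \emph{landing height} of a horizontal position of $Q$ is the largest top coordinate among the placed squares that overlap this position horizontally in positive length, or $0$ if there is no such square. We drop $Q$ against the inner wall of $T$ if the landing height there is at most $z-w/9$. Otherwise we drop it against the outer wall.

We then \emph{rebuild} $T$. Its descendants are discarded, $p(T)$ receives a new value $p'$, and $T$ gets two fresh children. The \emph{near} child has width $p'w$ and lies at the wall used by $Q$. The \emph{far} child takes the remaining width. Table~\ref{tab:rebuild} specifies $p'$ and the two floors; see also Figure~\ref{fig:rebuild}. Finally, the budget of every slot $P$ on the path grows by $2a^2/w(P)$.

\begin{table}[H]
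\centering
\begin{tabular}{@{}llccc@{}}
\toprule
case & side length & $p'$ & near floor & far floor\\
\midrule
Medium & $q(T)w<a\le w/2$ & $1/2$ & $z+a$ & $z$\\
Large & $w/2<a\le 2w/3$ & $a/w$ & $z+a$ & $z$\\
Huge & $2w/3<a\le w$ & $1/2$ & $z+a$ & $z+a$\\
\bottomrule
\end{tabular}
\caption{Rebuilding the target. Here $z$ is its ceiling before the insertion.}
\label{tab:rebuild}
\end{table}

\begin{figure}[H]
\centering
\begin{tikzpicture}[x=2.8cm,y=2.8cm,font=\small]
\foreach \sh/\sd/\pp/\ff/\nm in {0/0.42/0.5/0/Medium,1.6/0.6/0.6/0/Large,3.2/0.78/0.5/0.78/Huge}{
\begin{scope}[shift={(\sh,0)}]
  \filldraw[fill=blue!15] (0,-0.1) rectangle (\sd,\sd-0.1);
  \node at (0.2,0.12) {$Q$};
  \draw[thick] (0,-0.2)--(0,0.95);
  \draw[thick] (1,-0.2)--(1,0.95);
  \draw[dashed] (\pp,-0.2)--(\pp,0.95);
  \draw[very thick] (0,\sd)--(\pp,\sd);
  \draw[very thick] (\pp,\ff)--(1,\ff);
  \node[left] at (0,\sd) {$z+a$};
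  \node[left] at (0,0) {$z$};
  \node at (0.5,-0.32) {\nm};
\end{scope}}
\end{tikzpicture}
\caption{The new split (dashed) and the new floors (bold) when $Q$ uses the left wall. Floors are only accounting values; the square falls until it is supported.}
\label{fig:rebuild}
\end{figure}

\begin{algorithm}[H]
\caption{One step of \AD}
\begin{algorithmic}[1]
\Require A square $Q$ of side $a$
\State $T\gets T_0$
\While{$a\le q(T)w(T)$}
  \State $T\gets$ the child of $T$ with the smaller budget \Comment{left on a tie}
\EndWhile
\State $w\gets w(T)$, $z\gets z(T)$
\If{the landing height against the inner wall of $T$ is at most $z-w/9$}
  \State drop $Q$ against the inner wall of $T$
\Else
  \State drop $Q$ against the outer wall of $T$
\EndIf
\State rebuild $T$ according to Table~\ref{tab:rebuild}
\State $u(P)\gets u(P)+2a^2/w(P)$ for every slot $P$ on the path, including $T$
\end{algorithmic}
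\end{algorithm}

As an example, consider the sides $3/5$, $2/5$, $9/20$. The first square is large at the root. It goes to the right wall, and the root is split at $x=2/5$. The second square descends to the left child, is huge there, and lands beside the first. The third square does not fit the left child, so it is medium at the root and moves the split back to $x=1/2$.

\paragraph{Physical feasibility.}
To drop a square, we align it above the packing and lower it vertically until its bottom is at the landing height $y$. Every earlier square that overlaps it horizontally has top at most $y$, so there is no collision. Either $y=0$, or one of these squares has top exactly $y$ and supports it. Both constraints therefore hold, whatever the budgets are.

A fresh subtree is determined by its floor and need not be stored until it is visited. An insertion thus visits or creates $O(1+\log(1/a))$ stored slots and evaluates at most two landing heights. All computations are rational when the input is.

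\section{Analysis for Squares}\label{sec:analysis}

\subsection{The local invariant}

\paragraph{Local accounting.}
For a slot $T$ with children $C$ and $D$, let
\[
K(T):=\frac{w(C)u(C)+w(D)u(D)}{w(T)}
\]
be the weighted mean of the children's budgets. The smaller of the two budgets is at most $K(T)$. In a slot of width $1$, a square of side $a$ adds $2a^2$ to the budget and at most $a$ to the height, and
\begin{equation}\label{eq:eighth}
a-2a^2\le\tfrac18 .
\end{equation}
A gap of $1/8$ between $K(T)$ and $z(T)$ would therefore absorb every square that passes through $T$. Unequally split slots will have this gap, but in equally split slots we maintain only a gap of $1/9$. The choice of wall recovers the difference, and to exploit it we must keep track of the squares near the ceiling.

Call a square $J$ a \emph{peak} of $T$ if it meets $T$ and $\tp(J)>z(T)-w(T)/36$. A slot $T$ of width $w$ and ceiling $z$ is \emph{sound} if the following conditions hold.
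\begin{itemize}
\item[(S1)] Every square meeting $T$ has top at most $z$.
\item[(S2)] We have $0\le K(T)\le z-w/9$. If $p(T)>1/2$, then moreover $K(T)\le z-w/8$.
\item[(S3)] If $J$ is a peak of $T$ with side $b$, then $J$ stands against a wall of $T$, every other square meeting $T$ has top at most $z-w/9$, and
\[
\tp(J)\le z-\frac w9+b-\frac{2b^2}{w}.
\]
\end{itemize}
These conditions refer to all placed squares, including those placed before $T$ was created. The algorithm and the conditions are invariant under scaling, so when we discuss a single slot we may assume that its width is $1$.

\paragraph{Landing heights.}
We first bound the height at which a square lands in a sound hierarchy.

\begin{lemma}\label{lem:landing}
Suppose that all slots are sound when a square $Q$ of side $a$ arrives, and let $y$ be the height at which its bottom comes to rest. Let $T$ be any slot on its path, with width $w$ and with ceiling $z$ before the insertion. Then
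\begin{itemize}
\item[\textup{(L1)}] $y\le z$;
\item[\textup{(L2)}] $y+a\le z+2w/9+a^2/w$;
\item[\textup{(L3)}] $y\le z-w/9$, or $Q$ stands against the outer wall of $T$.
\end{itemize}
\end{lemma}

\begin{proof}
The square $Q$ is contained in every slot on its path, and ceilings are nonnegative by (S2). Hence (S1) gives (L1) for all these slots.

Now scale so that $w=1$. Since $2/9-a+a^2=(a-1/2)^2-1/36$, statement (L2) holds whenever $y\le z-1/36$. If $T$ is not the target, let $C$ be the next slot on the path. By (L1) for $C$, the routing rule, and (S2),
\[
y\le z(C)\le u(C)\le K(T)\le z-\tfrac19,
\]
which gives both (L2) and (L3).

Let $T$ be the target. Then (L3) is the rule for choosing the wall. If $a\ge2/3$, then (L2) follows from (L1), because $2/9-a+a^2=(a-1/3)(a-2/3)\ge0$. It remains to prove (L2) when $a<2/3$ and $y>z-1/36$.

In this case $y>0$, so $Q$ rests on a peak $J$ of $T$, say of side $b$. The inner wall was rejected, so the landing heights at both walls exceed $z-1/9\ge0$. By (S3), $J$ is the only square meeting $T$ that reaches above $z-1/9$. It therefore overlaps both wall positions of $Q$. As $J$ stands against one wall and overlaps the position at the opposite wall, we get $b>1-a>1/3$. The function $b\mapsto b-2b^2$ decreases for $b\ge1/4$, so (S3) yields
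\[
y=\tp(J)\le z-\tfrac19+(1-a)-2(1-a)^2
= z+\tfrac29-a+a^2-3\bigl(a-\tfrac23\bigr)^2 .
\]
This implies (L2).
\end{proof}

\begin{lemma}\label{lem:sound}
All slots are sound initially and after every insertion.
\end{lemma}

\begin{proof}
A slot of width $w$ in a fresh subtree with floor $f\ge0$ has ceiling $f+2w/9$ and $K=f+w/9$. If every square meeting it has top at most $f$, then it has no peak and is sound. This covers the initial state.

Suppose that all slots are sound, and insert a square $Q$ of side $a$ that lands at height $y$. Primes denote values after the insertion. We consider the slots off the path, then the target, and then the proper ancestors of the target from the bottom up.

\medskip\noindent\textbf{Slots off the path.}
A slot that is neither on the path nor a descendant of the target is not met by $Q$, and its values $p$, $z$, $K$ do not change. It remains sound.

The descendants of the target are new. Let $z\ge0$ be the old ceiling of the target. Earlier squares meeting the target have top at most $z$, and $\tp(Q)\le z+a$ by (L1). In the medium and large cases $Q$ does not meet the far child. Thus no square meeting a new slot reaches above the floor of that slot, and all new slots are sound.

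\medskip\noindent\textbf{The target.}
Scale the target $T$ to width $1$, and write $p,z,K$ for its values. By~\eqref{eq:ceiling},
\[
z'=z+2a^2+p^2-(p')^2 .
\]
The new value $K'$ is the weighted mean of the two floors plus $\frac29\bigl((p')^2+(1-p')^2\bigr)$. In particular $K'\ge z\ge0$. We verify in each case the upper bound on $K'$ required by (S2), together with
\begin{equation}\label{eq:nopeak}
\tp(Q)\le z'-\tfrac1{36}.
\end{equation}
This suffices: earlier squares meeting $T$ then have top at most $z\le K'\le z'-1/9$, so (S1) holds and $T$ has no peak.

\emph{Medium case.} Here $p>1-a$ and $p'=1/2$, so
\[
z'\ge z+2a^2+(1-a)^2-\tfrac14=z+3a^2-2a+\tfrac34,
\qquad K'=z+\tfrac a2+\tfrac19 .
\]
Therefore
\[
z'-\tfrac19-K'\ge 3a^2-\tfrac52a+\tfrac{19}{36}=3\bigl(a-\tfrac5{12}\bigr)^2+\tfrac1{144}>0 .
\]
By (L2) we have $\tp(Q)\le z+a^2+2/9$, and hence
\[
z'-\tfrac1{36}-\tp(Q)\ge 2a^2-2a+\tfrac12=2\bigl(a-\tfrac12\bigr)^2\ge0 .
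\]

\emph{Large case.} Here $p'=a\in(1/2,2/3]$, so $z'\ge z+a^2+1/4$ and $a^2+(1-a)^2\le5/9$. Since $10/81<1/8$,
\[
K'=z+a^2+\tfrac29\bigl(a^2+(1-a)^2\bigr)\le z+a^2+\tfrac{10}{81}\le z'-\tfrac18 .
\]
By (L2), $\tp(Q)\le z+a^2+2/9\le z'-1/36$.

\emph{Huge case.} Here $p'=1/2$ and $a>2/3$, so $z'\ge z+2a^2\ge z+a+2/9$. Thus $K'=z+a+1/9\le z'-1/9$, and (L1) gives $\tp(Q)\le z+a\le z'-2/9$.

\medskip\noindent\textbf{Proper ancestors.}
Let $T$ be a proper ancestor of the target, scaled to width $1$, and again write $p,z,K$ for its values. Let $C$ be its child on the path, of width $s\ge1/3$, and let $D$ be the other child. We already know that $C$ and $D$ are sound after the insertion. The split of $T$ does not change and $u(C)$ grows by $2a^2/s$, so
\[
z'=z+2a^2,\qquad K'=K+2a^2 .
\]
Hence (S2) is preserved. By (L1) for $C$ and the routing rule,
\begin{equation}\label{eq:chain}
y\le z(C)\le u(C)\le K\le z-\tfrac19 .
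\end{equation}

For (S1), only $Q$ has to be checked. If $p>1/2$, then $\tp(Q)\le K+a\le z-1/8+a\le z'$ by (S2) and~\eqref{eq:eighth}. If $p=1/2$, then $s=1/2$, and (L2) for $C$ together with~\eqref{eq:chain} gives
\[
\tp(Q)\le z(C)+\tfrac19+2a^2\le z+2a^2=z' .
\]

For (S3), call a square \emph{low} if its top is at most $z'-1/9$. Every square meeting $T$ meets $C$ or $D$. All earlier squares meeting $C$ are low, by~\eqref{eq:chain} and (S1) for $C$ before the insertion. Let $E\in\{C,D\}$ be a child with the smaller budget \emph{after} the insertion. All squares meeting $E$ are low as well, since $E$ is sound and $z'(E)\le u'(E)\le K'\le z'-1/9$. Now let $J$ be a peak of $T$ after the insertion. It is not low, so it does not meet $E$.

Suppose that $J\ne Q$. Then $J$ does not meet $C$, so it meets $D$. Hence $E=C$ and $Q$ is low. Since $z'\ge z$, the square $J$ was already a peak before the insertion, and what (S3) asserted about $J$ and the other earlier squares remains true with $z'$ in place of $z$.

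Suppose that $J=Q$. Then $E=D$, so all other squares meeting $T$ are low. By~\eqref{eq:chain},
\[
\tp(Q)\le z-\tfrac19+a=z'-\tfrac19+a-2a^2 ,
\]
which is the required bound on the peak. Finally, assume that $Q$ does not stand against the outer wall of $C$. Then (L3) for $C$, with~\eqref{eq:chain}, \eqref{eq:eighth}, and (S2), gives
\[
\tp(Q)\le K-\frac s9+a\le K'+\frac18-\frac s9\le
\begin{cases}
z'-\frac19+\frac18-\frac1{18}=z'-\frac1{24}&\text{if }p=\frac12,\\[3pt]
z'-\frac18+\frac18-\frac1{27}=z'-\frac1{27}&\text{if }p>\frac12.
\end{cases}
\]
Both bounds are below $z'-1/36$, contradicting that $Q$ is a peak. So $Q$ stands against the outer wall of $C$, which is a wall of $T$. This proves (S3) and completes the induction.
\end{proof}

\subsection{Global bound and optimality}

Every square passes through the root, so the root budget records the total area.

\begin{theorem}\label{thm:main}
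For every finite sequence $\sigma$ of squares, \AD{} produces a feasible packing with
\[
\AD(\sigma)\le 2A(\sigma)+\tfrac29\le2\OPT(\sigma)+\tfrac29 .
\]
\end{theorem}

\begin{proof}
Feasibility was shown in Section~\ref{sec:algorithm}. The root budget starts at $2/9$ and grows by $2a^2$ with each square of side $a$. By Lemma~\ref{lem:sound}, every square has top at most $z(T_0)\le u(T_0)=2A(\sigma)+2/9$ at the end. Now apply~\eqref{eq:area}.
\end{proof}

The additive term also scales with the largest square, which the algorithm need not know in advance. This gives a bound on the absolute ratio.

\begin{corollary}
If the largest side in $\sigma$ is $m$, then
\[
\AD(\sigma)\le2A(\sigma)+\tfrac{13}9m\le\tfrac{31}9\OPT(\sigma).
\]
\end{corollary}

\begin{proof}
Choose $k\ge0$ with $2^{-k-1}<m\le2^{-k}$. By induction on the insertions, no slot of depth less than $k$ is ever a target, so these slots remain equally split and the slots of depth $k$ are never discarded. For a slot $T$ of depth at most $k$, the quantity $\ell(T)=u(T)-2w(T)/9$ is thus twice the area routed through $T$, divided by $w(T)$. At depths less than $k$ it is the mean of the values of the two children, and routing selects the smaller value. Each square therefore reaches a slot $T$ of depth $k$ with $\ell(T)\le\ell(T_0)\le2A(\sigma)$. By (L1), its top is at most
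\[
u(T)+m\le2A(\sigma)+\tfrac29\,2^{-k}+m\le2A(\sigma)+\tfrac{13}9m .
\]
The second inequality follows from~\eqref{eq:area} and $m\le\OPT(\sigma)$.
\end{proof}

\paragraph{A lower bound for every algorithm.}
The following inputs do not depend on the algorithm. They are hard even when the whole sequence is known in advance.

\begin{proposition}\label{prop:lower}
For every $n\ge1$ there is a sequence $\sigma_n$ of $2n$ squares with $\OPT(\sigma_n)\le n/2+1$ such that every packing that inserts the squares in the given order under the Tetris constraint has height greater than $n$.
\end{proposition}

\begin{proof}
Put $\varepsilon=1/(n(n+1))$. For $1\le i\le n$, let $B_i$ and $S_i$ be squares with sides
\[
b_i=\tfrac12+i\varepsilon,\qquad s_i=\tfrac12-(i-1)\varepsilon ,
\]
which lie in $(0,1]$, and let $\sigma_n=(B_1,S_1,B_2,S_2,\ldots,B_n,S_n)$. We have
\[
b_i+s_i=1+\varepsilon,\qquad s_i+b_{i+1}=1+2\varepsilon,\qquad b_i+s_{i+1}=1 .
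\]
By the first two identities, each square overlaps its predecessor horizontally at every moment of its insertion. It starts above its predecessor and moves continuously without collision, so it also ends above it. The height is therefore at least $\sum_i(b_i+s_i)>n$.

Offline, the third identity lets $B_i$ and $S_{i+1}$ share a row for each $i<n$. With one further row for each of $B_n$ and $S_1$, the total height is
\[
\sum_{i=1}^n b_i+\frac12=\frac n2+\varepsilon\,\frac{n(n+1)}2+\frac12=\frac n2+1 .
\]
Dropping the squares vertically at these horizontal positions, row by row, gives a packing that is no higher and obeys both constraints in the new order.
\end{proof}

\begin{corollary}
Every deterministic or randomized online algorithm $\mathcal A$ has $\CR(\mathcal A)\ge2$, and $\CR(\AD)=2$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:lower} applies to every outcome of the random choices. For $0\le\rho<2$ it gives $\mathcal A(\sigma_n)-\rho\OPT(\sigma_n)\ge(1-\rho/2)n-\rho$, which is unbounded. Theorem~\ref{thm:main} gives the upper bound.
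\end{proof}

One could instead compare with an offline packing that must obey both constraints in the order of arrival. Theorem~\ref{thm:main} holds for that benchmark too, but Proposition~\ref{prop:lower} gives no lower bound for it, and we do not determine the optimal ratio in that variant.

\section{Rectangles of Bounded Aspect Ratio}\label{sec:rectangles}

Fix $\kappa\ge1$. The items are now rectangles that cannot be rotated, and the width $a\in(0,1]$ and height $v$ of each satisfy $a/\kappa\le v\le\kappa a$. The notation of Section~\ref{sec:prelim} and inequality~\eqref{eq:area} carry over.

\paragraph{Upper bound.}
A flat rectangle can cover a tall thin one while contributing very little area. We sort thin rectangles into separate lanes, so that only a rectangle almost as wide as the strip can cause such a loss. Fix $\varepsilon\in(0,1/2]$ and put
\[
L=\lceil\log_2(4\kappa^3)\rceil,\qquad\eta=\varepsilon/L .
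\]
The algorithm $\Lanes_\varepsilon$ divides the part of the strip over $[1-\varepsilon,1]$ into $L$ \emph{lanes} of width $\eta$, numbered from $0$ to $L-1$. Each lane is the root of a fixed dyadic hierarchy of slots, as in~\cite{FKS}, and each slot has a budget $u$.

A rectangle of width $a$ is \emph{thin} if $a\le\eta$, \emph{wide} if $a>1-\varepsilon$, and \emph{intermediate} otherwise. The input is cut into \emph{phases}, with a phase ending after each wide rectangle. At the start of a phase, all budgets are set to the current height $h$ of the packing.

Intermediate and wide rectangles are dropped against the left wall of the strip. A thin rectangle of width $a$ and height $v$, with $\eta2^{-j-1}<a\le\eta2^{-j}$, enters lane $j\bmod L$. It moves $j$ times to a child with the smaller budget, and is dropped against the left wall of the slot $T$ it reaches, its target. The budget of every slot $P$ on its path then grows by $4av/w(P)$, and all descendants of $T$ receive the new budget of $T$. All insertions are vertical drops and hence feasible. Throughout a phase, every budget is at least $h$ and equals the mean of the budgets of the two children.

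\begin{lemma}\label{lem:lanes}
At any time during a phase, let $R$ be a thin rectangle already placed in this phase, with height $v$ and target $T$. Then $\tp(R)\le u(P)$ for every slot $P\subseteq T$, and $\tp(R)\le u(P)+(1+1/\kappa)v$ for every slot $P\supsetneq T$.
\end{lemma}

\begin{proof}
We use induction on the insertions. Let $R$ be the arriving thin rectangle, with width $a$, height $v$, and target $T$ of width $w$. Then $a>w/2$ and $v>w/(2\kappa)$. Consider an earlier thin rectangle $R_1$ of the phase, with height $v_1$, whose target $T_1$ contains $T$ or is contained in it. If $T_1\supseteq T$, then $\tp(R_1)\le u(T)$. If $T_1\subsetneq T$, then the two depths differ by at least $L$, so $v_1\le\kappa2^{-L}w\le w/(4\kappa^2)$ and
\[
\tp(R_1)\le u(T)+2v_1\le u(T)+v/\kappa .
\]
All other rectangles meeting $T$ belong to earlier phases and have top at most $h\le u(T)$. Hence $\tp(R)\le u(T)+(1+1/\kappa)v$.

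Before the update, budgets do not increase along the path from the lane root to $T$. This gives the claim for $R$ and every $P\supsetneq T$. The update raises $u(T)$ by $4av/w\ge2v$, so the new budget of $T$ is at least $\tp(R)$ and at least $\tp(R_1)$ for every $R_1$ as above. This gives all claims concerning slots $P\subseteq T$. No other budget decreases, so the remaining claims are preserved.
\end{proof}

\begin{theorem}\label{thm:rect}
For every sequence $\sigma$ of rectangles of aspect ratio at most $\kappa$,
\[
\Lanes_\varepsilon(\sigma)\le\left(\frac{\kappa+1}{2(1-\varepsilon)}+\frac{4L}{\varepsilon}\right)A(\sigma)+\kappa+1 .
\]
For $\varepsilon=\min\{1/2,\sqrt{L/\kappa}\}$, the asymptotic competitive ratio is at most $\kappa/2+O(\sqrt{\kappa\log\kappa})$ as $\kappa\to\infty$.
\end{theorem}

\begin{proof}
Consider a phase that starts at height $h$. Let $A$ be its area, $A_0$ its area without the wide rectangle, and $v^*$ the largest height of its thin rectangles, or $0$ if there are none. Each lane root has budget at most $h+4A_0/\eta$. By Lemma~\ref{lem:lanes}, the thin rectangles of the phase have top at most $h+4A_0/\eta+(1+1/\kappa)v^*$. The intermediate rectangles do not meet the lanes and have total height at most $A_0/\eta$, so they obey the same bound. A wide rectangle adds at most its own height, which is at most twice its area. The phase therefore raises the packing by at most
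\[
\frac{4L}{\varepsilon}A+\Bigl(1+\frac1\kappa\Bigr)v^* .
\]
A rectangle with a side of length $t$ has area at least $t^2/\kappa$. If the phase ends with a wide rectangle, it follows that
\[
A\ge\frac{(v^*)^2+(1-\varepsilon)^2}{\kappa}\ge\frac{2(1-\varepsilon)v^*}{\kappa},
\qquad\text{so}\qquad
\Bigl(1+\frac1\kappa\Bigr)v^*\le\frac{\kappa+1}{2(1-\varepsilon)}A .
\]
Only the last phase can lack a wide rectangle, and there we use $v^*\le\kappa$. Summing over the phases proves the inequality. The estimate for the ratio follows from~\eqref{eq:area}, $1/(1-\varepsilon)\le1+2\varepsilon$, and $L=O(\log\kappa)$.
\end{proof}

\paragraph{Lower bound.}
Rasmussen~\cite[Proposition~8]{Ras} proved that, for every $\kappa\ge2$, each online algorithm for nonrotatable rectangles of aspect ratio at most $\kappa$ under the Tetris and gravity constraints has asymptotic competitive ratio at least $\kappa/2$. With Theorem~\ref{thm:rect}, this shows that the optimal ratio is $(1/2+o(1))\kappa$. Its exact value for a fixed $\kappa>1$ remains open.

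\section*{Use of generative AI}
This paper, including its proofs, was produced by an AI system. The proofs use no computer calculations and have not been formally verified.

\end{document}
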